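\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ct}{C\tau}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\infl}{\operatorname{infl}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Norms on the Motivic Cofiber of $\tau$}
\author{Claude}
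\date{Autonomous unpublished manuscript}

\begin{abstract}
Gheorghe proved that the cofiber $\Ct$ of the Tate twist on the $2$-complete $\mathbb C$-motivic sphere has a unique $E_\infty$ ring structure. We show that, at every prime and for every $n\geq1$, the spectrum $\Ct^n$ is a normed spectrum in the sense of Bachmann and Hoyois, and that its space of normed structures is contractible. The proof identifies $\Ct^n$ with a Postnikov truncation of the sphere for a $t$-structure whose connective part is preserved by motivic extended powers.

We then turn to fields over which $\tau$ need not exist. Over any field of characteristic zero, we show that every Chow truncation of the sphere is normed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Setting}

Fix a prime $p$. Over $\mathbb C$, the Tate twist lifts to a class $\tau\in\pi_{0,-1}\one^\wedge_p$ in the $p$-complete motivic sphere. Its powers give cofiber sequences
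\[
\Sigma^{0,-n}\one^\wedge_p\xrightarrow{\ \tau^n\ }\one^\wedge_p\longrightarrow \Ct^n ,
\]
and we write $i\colon\one\to\Ct^n$ for the bottom cell. The main theorem of \cite{Ghe} is that $\Ct$ has a unique $E_\infty$ ring structure. That paper leaves two matters open. It expects all the $\Ct^n$ to be $E_\infty$ rings. It also points out that its operads are constant, and that there should be a stronger, truly motivic, kind of commutativity.

The first matter has been settled by the synthetic and filtered models of \cite{Pst} and \cite{GIKR}. The stronger kind of commutativity was defined by Bachmann and Hoyois \cite{BH}: a \emph{normed spectrum} is an $E_\infty$ ring with coherent multiplicative transfers along all finite \'etale maps of smooth schemes. The closest result we know on norms modulo $\tau$ is \cite[Theorem 2.9]{BBDO}, where it is attributed to separate work. It says that $H\mathbb F_2/\tau$ and $H\mathbb Z^\wedge_2/\tau$ are normed over an algebraically closed field. We treat the sphere itself.

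\begin{thm}\label{thm:A}
Let $k$ be a field of characteristic different from $p$ that contains all $p$-power roots of unity, and let $n\geq1$.
\begin{enumerate}
\item The spectrum $\Ct^n$ admits a normed structure with unit $i$.
\item Suppose that $\mathrm{cd}_p(k)\leq1$, for instance that $k$ is algebraically closed. Then the space of normed structures on $\Ct^n$ with unit $i$ is contractible, and the reduction $\Ct^{n+1}\to\Ct^n$ is a normed map in a unique way.
\end{enumerate}
\end{thm}

Over $\mathbb C$ the underlying $E_\infty$ ring of $\Ct$ is that of \cite{Ghe}. By \cite[Proposition 7.6]{BH}, it follows that $\Ct^n$-modules form a normed $\infty$-category, and that $E\wedge\Ct^n$ is normed whenever $E$ is. After completing, this gives normed structures on $\MGL^\wedge_p/\tau^n$, $\mathrm{KGL}^\wedge_p/\tau^n$ and $H\mathbb Z_p^\wedge/\tau^n$, as well as on $H\mathbb F_p/\tau^n$.

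Norms do not follow formally from a unique $E_\infty$ structure. The Moore spectrum $\Ct/2$ is uniquely an $E_\infty$ algebra over $\Ct$ by \cite{Ghe}, but we have the following.

\begin{prop}\label{prop:B}
Over $\mathbb C$, no spectrum $\Ct^n/p^j$ with $n,j\geq1$ has a normed structure whose unit is the bottom cell.
\end{prop}

We now explain the proof of Theorem \ref{thm:A}. The modern explanation for the $E_\infty$ structure is that $\Ct$ is a truncation of the sphere with respect to the Chow degree $s-2w$ of $\pi_{s,w}$; see \cite{GWX, Pst, BKWX}. This does not account for norms, because extended powers do not preserve Chow connectivity. Already $B\mu_p$ has a cell $S^{1,1}$, of Chow degree $-1$.

Our remedy is to declare the classifying spaces of abelian $p$-groups connective. A toric argument shows that the enlarged connective part is closed under extended powers. A formal group computation shows that $\Ct^n$ is still truncated. These two steps are motivic relatives of the evenness results of Hopkins--Kuhn--Ravenel \cite{HKR} for wreath products (see also Totaro \cite{Tot}) and of Landweber \cite{Lan} for abelian groups.

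Over a general field the role of $\Ct$ is played by the truncation $\one_{c=0}=\one_{c\leq0}$ for the Chow $t$-structure of Bachmann--Kong--Wang--Xu \cite{BKWX}, who show that it is an $E_\infty$ ring. A different argument, based on the tom Dieck splitting of Gepner--Heller \cite{GH}, gives an integral result.

\begin{thm}\label{thm:C}
Over any field of characteristic zero, $\one_{c\leq n}$ admits a normed structure for every $n\geq0$.
\end{thm}

\subsection{The Choice of Prime and Base Field}

No argument singles out $p=2$. Until the proof of Theorem \ref{thm:A}(1), we assume:
\begin{equation}\tag{$\star$}
\operatorname{char}k\neq p,\qquad \mu_{p^\infty}\subset k,\qquad \mathrm{cd}_p(k)\leq1 .
\end{equation}
This holds for the field obtained from a prime field of characteristic different from $p$ by adjoining $\mu_{p^\infty}$ \cite[II.3.3]{Ser}, so existence in general will follow by base change. Fields of small cohomological dimension play a similar part in \cite{BBX}. We make no claim of uniqueness when $\mathrm{cd}_p(k)>1$, nor in Theorem \ref{thm:C}.

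\subsection{Organization}\mbox{}

\noindent\textbf{Section \ref{sec:back}.} We collect the facts we need about extended powers and about $\Ct$.

\noindent\textbf{Section \ref{sec:t}.} We define the $t$-structure and prove that extended powers preserve its connective part.

\noindent\textbf{Section \ref{sec:main}.} We identify $\Ct^n$ as a truncation, and deduce Theorem \ref{thm:A} and Proposition \ref{prop:B}.

\noindent\textbf{Section \ref{sec:chow}.} We prove Theorem \ref{thm:C}.

\section{Notation and Background}\label{sec:back}

Write $\SH=\SH(k)$ and $T=S^{2,1}$, so that $S^{0,-1}=\Sigma^2T^{-1}$. Mapping spaces are denoted by $\Map$ and mapping spectra by $\map$. An ordinary spectrum is \emph{$m$-truncated} if its homotopy vanishes above degree $m$.

Quotient stacks $[Y/G]$, and in particular $BG$, are formed with \'etale torsors and viewed as presheaves on smooth $k$-schemes. We put $\MGL[\cX]=\MGL\wedge\Sigma^\infty_+\cX$ and write $\otimes$ for the smash product over $\MGL$. Homotopy invariance, the projective bundle formula and the Gysin sequence hold for $\MGL[Y/G]$, as one sees by applying them to the Borel construction.

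\subsection{Normed Spectra and Extended Powers}

A normed spectrum is a section of the functor $X\mapsto\SH(X)$ on the category of spans of smooth schemes with finite \'etale forward maps, which is cocartesian over the backward maps \cite[\S7]{BH}.

A subgroup $G\subset\Sigma_m$ determines a finite \'etale cover of degree $m$ of $BG$. The norm of $E$ along this cover is an object $N_G(E)$ of $\SH(BG):=\lim_{X\to BG}\SH(X)$. The \emph{extended power} is $D_G(E)=\pi_\sharp N_G(E)$, where $\pi_\sharp$ is left adjoint to pullback along $\pi\colon BG\to\operatorname{Spec}k$. We abbreviate $D_{\Sigma_m}$ to $D_m$. We use the following facts.

\begin{enumerate}
\item[(N1)] Normed spectra have all colimits, and these are computed in $E_\infty$ rings. In particular $\one$ is initial and sifted colimits are computed in $\SH$. The free normed spectrum is $\NSym(E)=\bigoplus_mD_m(E)$ \cite[Proposition 7.6 and \S16.4]{BH}.
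\item[(N2)] The spectrum $\MGL$ is normed \cite[\S16]{BH}. Hence $D_G$ is defined on $\MGL$-modules and commutes with $\MGL\wedge-$.
\item[(N3)] On $\MGL$-modules, $D_G$ preserves sifted colimits, and \cite[\S5]{BEH}
\begin{gather*}
D_{G\times G'}\simeq D_G\otimes D_{G'},\qquad D_{G\wr G'}\simeq D_{G'}\circ D_G,\\
D_G(T^w\wedge\MGL[BH])\simeq T^{mw}\wedge\MGL[B(H\wr G)].
\end{gather*}
\end{enumerate}

\begin{lemma}\label{lem:transfer}
If $K\subset G$ has index prime to $p$, then $D_G(M)_{(p)}$ is a retract of $D_K(M)_{(p)}$ for every $\MGL$-module $M$.
\end{lemma}
\begin{proof}
Let $f\colon BK\to BG$ be the induced finite \'etale map. Its transfer \cite[\S4]{BEH} gives a composite $\MGL\to f_\sharp f^*\MGL\to\MGL$ over $BG$. At a field-valued point this is the element $[G:K]$ of $\pi_{0,0}\MGL=\mathbb Z$. Equivalences over smooth schemes are detected on residue fields \cite[Proposition B.3]{BH}, so the composite is a $p$-local equivalence. Tensor it with $N_G(M)$ and apply $\pi_\sharp$.
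\end{proof}

The next lemma is the reason why norms interact well with truncations.

\begin{lemma}\label{lem:sifted}
Let $\cC$ and $\cC'$ be full subcategories of presentable stable $\infty$-categories, closed under colimits, and let $F\colon\cC\to\cC'$ preserve sifted colimits. Let $m\geq0$, and let $Z$ be an object such that $\map(W,Z)$ is $m$-truncated for all $W\in\cC'$. Then, for $E,Y\in\cC$, the functor $\Map(F(-),Z)$ inverts
\begin{enumerate}
\item the inclusion $E\to E\oplus\Sigma^{m+1}Y$;
\item the map from $E$ to the cofiber of any map $\Sigma^{m+1}Y\to E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S_\bullet=\Delta^{m+1}/\partial\Delta^{m+1}$, and let $K_q\in\cC'$ be the cofiber of the split map $F(E)\to F(E\oplus Y\wedge S_q)$. Then $F(E\oplus\Sigma^{m+1}Y)\simeq F(E)\oplus|K_\bullet|$, and $K_q=0$ for $q\leq m$. The layers of the skeletal filtration of $|K_\bullet|$ are retracts of $\Sigma^qK_q$ with $q>m$. Hence $\Map(|K_\bullet|,Z)$ is contractible.

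(2) The cofiber is the realization of the bar construction $E\oplus\Sigma^{m+1}Y^{\oplus\bullet}$. Apply (1) in each simplicial degree.
\end{proof}

\subsection{The Spectrum $\Ct$}

A compatible system of $p$-power roots of unity gives a class $\tau\in\pi_{0,-1}\one^\wedge_p$ whose Hurewicz image generates $H^{0,1}(k,\mathbb F_p)=\mu_p$ \cite{BEO}. Let $L$ be the Lazard ring. For an $\MGL$-module $R$, we write
\[
R^{(j)}(\cX)=\bigoplus_wR^{2w-j,w}(\cX)
\]
for the graded $L$-module of classes of Chow degree $j$.

\begin{lemma}\label{lem:input}
Assume $(\star)$ and put $R=\MGL\wedge\Ct/p$.
\begin{enumerate}
\item We have $R^{(0)}(k)=L/p$ and $R^{(1)}(k)=k^\times/p\otimes L$. The other $R^{(j)}(k)$ vanish.
\item The spectrum $\Ct/p$ is the totalization of $\MGL^{\wedge\bullet+1}\wedge\Ct/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the norm residue theorem \cite{Voe}, $\pi_{*,*}H\mathbb F_p=(K^M_*(k)/p)[\tau]$, and $K^M_j(k)/p=0$ for $j\geq2$. By \cite{Hoy15}, the slice spectral sequence of $\MGL/p$ converges and starts from $L\otimes(K_*^M(k)/p)[\tau]$. It collapses, because $L$, $k^\times$ and $\tau$ lift to $\pi_{*,*}\MGL^\wedge_p$. Now reduce modulo $\tau$.

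(2) It is enough to treat $\one/p$. The $\MGL$-nilpotent completion of a connective spectrum is its $\eta$-completion \cite[Theorem 2.3]{BO}. For $p=2$, the spectrum $\one/2$ is $\eta$-complete because $\mathrm{cd}_2(k)<\infty$ \cite[\S5]{BHo}. For odd $p$, the field $k$ is not formally real, so $\eta$ vanishes on $\one[1/2]$.
\end{proof}

\section{A $t$-Structure Preserved by Extended Powers}\label{sec:t}

\subsection{The Definition}

\begin{defn}
Let $\cP$ be the smallest class of $\MGL$-modules that is closed under colimits and extensions and contains
\begin{enumerate}
\item $T^w\wedge\MGL[BA]$, for all $w\in\mathbb Z$ and all finite abelian $p$-groups $A$;
\item all modules on which $p$ is invertible.
\end{enumerate}
Let $\cQ\subset\SH$ consist of the spectra $W$ with $\MGL\wedge W\in\cP$.
\end{defn}

The class $\cP$ is closed under retracts, and under $\otimes$, as one checks on generators. The modules in (2) are closed under desuspension. So if the cofiber of $M\to M'$ is such a module, then $M\in\cP$ if and only if $M'\in\cP$. This applies to $M\to M_{(p)}$.

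The category $\cP$ is presentable by \cite[Proposition 1.4.4.11]{HA}, and hence so is $\cQ$. By the same result, $\cQ$ is the connective part of a $t$-structure on $\SH$. We write $E_{>m}\to E\to E_{\leq m}$ for its truncations. We call $E\in\SH$ \emph{$m$-truncated} if $E\simeq E_{\leq m}$, that is, if $\map(W,E)$ is $m$-truncated for all $W\in\cQ$.

\subsection{Wreath Products}

Let $\cX_0\to\cX$ be a $C_p$-torsor of quotient stacks. Its image $\cX^{\mathrm{split}}\subset\cX$ in Nisnevich sheaves is the realization of its \v Cech nerve, which is the ordinary homotopy quotient $(\cX_0)_{hC_p}$. Define $\Lambda(\cX)$ by the cofiber sequence
\[
\MGL[\cX_0]_{hC_p}\longrightarrow\MGL[\cX]\longrightarrow\Lambda(\cX).
\]

\begin{lemma}\label{lem:Lambda}\mbox{}
\begin{enumerate}
\item If $\MGL[\cX_0]\in\cP$, then $\MGL[\cX]\in\cP$ if and only if $\Lambda(\cX)\in\cP$.
\item Let $\cU\subset\cX$ be open, and suppose that the torsor is trivial at every field-valued point outside $\cU$. Then $\Lambda(\cU)\simeq\Lambda(\cX)$.
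\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\cP$ is closed under colimits and extensions. In (2), the map $\cU\amalg\cX_0\to\cX$ pulls back to a Nisnevich cover of any smooth scheme over $\cX$. Thus $\cX$ is the union of the subsheaves $\cU$ and $\cX^{\mathrm{split}}$. Their intersection is $\cU^{\mathrm{split}}$, and the resulting pushout square gives the claim.
\end{proof}

\begin{prop}\label{prop:wreath}
Let $H$ and $A$ be finite abelian $p$-groups, and let $A$ permute the factors of $H^p$ through a surjection $A\to C_p$. Then $\MGL[B(H^p\rtimes A)]\in\cP$.
\end{prop}
\begin{proof}
We use induction on the number of cyclic factors of $H$, for all $A$ at once. The case $H=0$ holds by definition. Write $H=\mu_q\times H'$, and put
\[
\bar G=H'^p\rtimes A,\qquad G=H^p\rtimes A=\mu_q^p\rtimes\bar G .
\]
The kernels $G_0$ and $\bar G_0$ of the maps from these groups to $C_p$ are abelian. Consider the stacks
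\[
\cX=[(\mathbb A^p\smallsetminus0)/(G\times\Gm)],\qquad
\bar\cX=[(\mathbb A^p\smallsetminus0)/(\bar G\times\Gm)].
\]
In both, $\bar G$ permutes the coordinates through $C_p$. In $\cX$, the group $\mu_q^p$ acts by diagonal matrices and $t\in\Gm$ acts by the scalar $t$. In $\bar\cX$, it acts by the scalar $t^q$. Replacing $G$ and $\bar G$ by $G_0$ and $\bar G_0$ gives $C_p$-torsors $\cX_0\to\cX$ and $\bar\cX_0\to\bar\cX$.

We first show that $\Lambda(\bar\cX)\in\cP$. Diagonalize the action of $C_p$ on $\mathbb A^p$, with characters $\chi_1,\dots,\chi_p$, and stratify by the last non-zero coordinate in this basis. The $j$th stratum of $\bar\cX$ is a vector bundle over $B(H'^p\rtimes A_j)$, where
\[
A_j=\{(a,t)\in A\times\Gm:\chi_j(a)t^q=1\}.
\]
This is a finite abelian $p$-group surjecting onto $A$. The Gysin sequences and the inductive hypothesis give $\MGL[\bar\cX]\in\cP$. The corresponding strata of $\bar\cX_0$ are vector bundles over classifying stacks of abelian $p$-groups, so $\MGL[\bar\cX_0]\in\cP$ too. Lemma \ref{lem:Lambda}(1) gives $\Lambda(\bar\cX)\in\cP$.

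Next, let $\cU\subset\cX$ and $\bar\cU\subset\bar\cX$ be the open substacks where all the original coordinates are non-zero. The $q$th power map of $\Gm^p$ is a $\mu_q^p$-torsor, so it induces an isomorphism $\cU\cong\bar\cU$ over $BC_p$. Outside these opens, the vanishing coordinates form a non-empty proper subset of $\{1,\dots,p\}$, and $C_p$ acts freely on the set of such subsets. So the complements are unions of strata whose preimages in $\mathbb A^p\smallsetminus0$ map equivariantly to $C_p$. The torsors are trivial on these strata. By Lemma \ref{lem:Lambda}(2),
\[
\Lambda(\cX)\simeq\Lambda(\cU)\simeq\Lambda(\bar\cU)\simeq\Lambda(\bar\cX)\in\cP .
\]

Finally, $\cX_0$ is a projective bundle over $BG_0$, so $\MGL[\cX_0]\in\cP$. Hence $\MGL[\cX]\in\cP$. Since $\cX$ is a projective bundle over $BG$, the module $\MGL[BG]$ is a retract of $\MGL[\cX]$.
\end{proof}

\subsection{Extended Powers}

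\begin{thm}\label{thm:closed}
Every $D_m$ preserves $\cP$. Consequently $\NSym$ preserves $\cQ$.
\end{thm}
\begin{proof}
We begin with $D_{C_p}$. Over $BC_p$, let $\widetilde E$ be the cofiber of $\MGL[(BC_p)^{\mathrm{split}}]\to\MGL$. Putting $\Phi(M)=\pi_\sharp(\widetilde E\otimes N_{C_p}M)$, we get a cofiber sequence
\[
(M^{\otimes p})_{hC_p}\longrightarrow D_{C_p}(M)\longrightarrow\Phi(M).
\]
For $M\in\cP$ the first term lies in $\cP$, so $D_{C_p}(M)\in\cP$ if and only if $\Phi(M)\in\cP$.

The functor $\Phi$ preserves zero and sifted colimits. Let $f$ be the universal $C_p$-torsor. By the distributivity of norms over sums \cite[\S5]{BH}, the cofiber of
\[
N_{C_p}M\oplus N_{C_p}M'\longrightarrow N_{C_p}(M\oplus M')
\]
is a sum of objects in the image of $f_\sharp$. These are annihilated by $\widetilde E$, because $f^*\widetilde E=0$. So $\Phi$ preserves finite sums, and therefore all colimits. In particular it is exact.

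The class of $M$ with $\Phi(M)\in\cP$ is thus closed under colimits and extensions. It contains the modules on which $p$ is invertible, since $\Phi$ is additive. It contains $T^w\wedge\MGL[BH]$ for every finite abelian $p$-group $H$, by (N3) and Proposition \ref{prop:wreath} with $A=C_p$. Hence it contains $\cP$, and $D_{C_p}$ preserves $\cP$.

We treat $D_m$ by induction on $m$, the cases $m\leq1$ being trivial. If $p\nmid m$, put $K=\Sigma_{m-1}$, so that $D_K(M)\simeq D_{m-1}(M)\otimes M$. If $m=pm'$, put $K=C_p\wr\Sigma_{m'}$, so that $D_K\simeq D_{m'}\circ D_{C_p}$. In both cases $D_K$ preserves $\cP$ and $K$ has index prime to $p$ in $\Sigma_m$. Lemma \ref{lem:transfer} completes the induction. The last assertion follows from (N1) and (N2).
\end{proof}

\section{The Normed Structure on $\Ct^n$}\label{sec:main}

\subsection{The Spectrum $\Ct^n$ as a Truncation}

Let $[q](x)$ be the $q$-series of the universal formal group law. Let $v_h$ be the coefficient of $x^{p^h}$ in $[p](x)$, and put $I_h=(p,v_1,\dots,v_{h-1})$. Recall that $L/I_h$ is a polynomial ring over $\mathbb F_p$ with $v_h$ among its generators, and that $[p](x)$ has leading term $v_hx^{p^h}$ modulo $I_h$. Limits and power series below are taken in graded modules.

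Let $\cN$ be the smallest class of graded $L$-modules that contains
\begin{enumerate}
\item[(a)] the shifts of $V\otimes L/I_h$, for $h\geq1$ and $V$ an $\mathbb F_p$-vector space;
\item[(b)] the limit of any tower of surjections $\cdots\to N_1\to N_0=0$ with kernels in $\cN$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
Let $N\in\cN$ and let $q>1$ be a power of $p$. Then $[q](x)$ acts injectively on $N[[x]]$, and its cokernel $Q(N)$ lies in $\cN$.
\end{lemma}
\begin{proof}
Suppose first that $N=V\otimes L/I_h$. Modulo $I_h$, the leading term of $[q](x)$ has the form $v_h^ex^d$, and $v_h$ acts injectively on $N$. So each map
\[
[q](x)\colon N[x]/x^r\longrightarrow N[x]/x^{r+d}
\]
is injective; call its cokernel $Q_r$. The transition maps are surjective, so in the limit we obtain injectivity on $N[[x]]$ and $Q(N)=\lim Q_r$. Here $Q_0$ is a finite sum of shifts of $N$. The kernel of $Q_{r+1}\to Q_r$ is a shift of $N/v_h^e$, which is a finite extension of shifts of $V\otimes L/I_{h+1}$. Thus $Q(N)\in\cN$.

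Now let $N=\lim N_r$ as in (b), and suppose that the conclusion holds for the kernels $K_r$ of $N_r\to N_{r-1}$. By the snake lemma, $[q](x)$ is injective on each $N_r[[x]]$, and $Q(N_r)\to Q(N_{r-1})$ is onto with kernel $Q(K_r)$. Passing to the limit gives the conclusion for $N$.
\end{proof}

\begin{prop}\label{prop:trunc}
The map $i$ identifies $\Ct^n$ with $\one_{\leq2n-1}$.
\end{prop}
\begin{proof}
Up to spectra on which $p$ is invertible, the fiber of $i$ is $S^{0,-n}=\Sigma^{2n}T^{-n}$. So it lies in $\Sigma^{2n}\cQ$, and we must show that $\Ct^n$ is $(2n-1)$-truncated.

Let $R=\MGL\wedge\Ct/p$. We claim that, for every finite abelian $p$-group $A$, the module $R^{(j)}(BA)$ lies in $\cN$ for $j=0,1$ and vanishes otherwise. For $A=0$ this is Lemma \ref{lem:input}(1). The map $B\mu_q\to B\Gm$ is the complement of the zero section in a line bundle with Euler class $[q](x)$. By Lemma \ref{lem:regular}, its Gysin sequence breaks into short exact sequences
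\[
0\to R^{(j)}(BA)[[x]]\xrightarrow{[q](x)}R^{(j)}(BA)[[x]]\to R^{(j)}(BA\times B\mu_q)\to0 .
\]
The claim follows by induction on the number of cyclic factors.

Thus $\map_{\MGL}(M,R)$ is $1$-truncated for the generators $M$ of $\cP$ of the first kind. It vanishes for those of the second kind, since $p$ is nilpotent on $R$. So it is $1$-truncated for all $M\in\cP$, and therefore every $T^w\wedge R$ is $1$-truncated.

The spectrum $\MGL^{\wedge s+1}\wedge\Ct/p$ is a sum of copies of $T^w\wedge R$ with $w\geq0$, finitely many for each $w$. Their connectivity in Morel's homotopy $t$-structure tends to infinity, so this sum is also their product. Truncated objects are closed under limits and extensions. Lemma \ref{lem:input}(2) now shows that $\Ct/p$ is $1$-truncated, and hence so is $\Ct=\lim_j\Ct/p^j$. Finally, $\Ct^n$ is an extension of the spectra $\Sigma^{2r}T^{-r}\wedge\Ct$ for $0\leq r<n$.
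\end{proof}

\subsection{Existence and Uniqueness}

\begin{prop}\label{prop:lift}
Let $E$ be a normed spectrum whose underlying spectrum is in $\cQ$, and let $m\geq0$. Then $E\to E_{\leq m}$ lifts to a normed map, which is initial among normed maps from $E$ to $m$-truncated normed spectra.
\end{prop}
\begin{proof}
We define normed spectra $E=E_0\to E_1\to\cdots$ lying in $\cQ$. Write $(E_j)_{>m}=\Sigma^{m+1}Y$ with $Y\in\cQ$, and let $E_{j+1}$ be the pushout of
\[
\one=\NSym(0)\longleftarrow\NSym(\Sigma^{m+1}Y)\longrightarrow E_j .
\]
By (N1), its underlying spectrum is the realization of a simplicial object with terms $E_j\wedge\NSym(\Sigma^{m+1}Y^{\oplus q})$. It lies in $\cQ$ by Theorem \ref{thm:closed}. Lemma \ref{lem:sifted}(1), applied to the endofunctor $E_j\wedge\NSym(-)$ of $\cQ$, shows that $E_j\to E_{j+1}$ becomes an equivalence after $m$-truncation.

By construction $(E_j)_{>m}\to E_{j+1}$ is null, so $E_j\to E_{j+1}$ factors through $(E_j)_{\leq m}$. The sequence of the $E_j$ is therefore interleaved with the sequence of their truncations, in which all maps are equivalences. So the normed spectrum $\operatorname{colim}E_j$ has underlying spectrum $E_{\leq m}$.

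If $B$ is normed and $m$-truncated, then $\Map(\Sigma^{m+1}Y,B)$ is contractible. Hence the spaces of normed maps from $E_{j+1}$ and from $E_j$ to $B$ agree, which gives the universal property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume $(\star)$. Propositions \ref{prop:trunc} and \ref{prop:lift} give a normed structure on $\Ct^n$ that is initial among $(2n-1)$-truncated normed spectra.

Let $B$ be any normed spectrum whose unit is equivalent to $i$ in $\SH_{\one/}$. The unique normed map $\Ct^n\to B$ is a map under $\one$ between two $(2n-1)$-truncations of $\one$, so it is an equivalence. Such $B$ are therefore exactly the initial $(2n-1)$-truncated normed spectra, and they form a contractible space. The objects of $\SH_{\one/}$ equivalent to $i$ also form a contractible space, by the universal property of truncation. The space of normed structures with unit $i$ is a fiber of the forgetful map between these two spaces, so it is contractible.

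Since $\Ct^n$ is $(2n+1)$-truncated, there is a unique normed map $\Ct^{n+1}\to\Ct^n$. It lifts the unique map under $\one$, which is the reduction. This proves (2).

For (1), let $k_0\subset k$ be generated over the prime field by $\mu_{p^\infty}$. It is perfect and satisfies $(\star)$, and $\tau$ is defined over it. The spectrum $\Ct^n$ over $k$ is the $p$-completion of the pullback of $\Ct^n$ over $k_0$. Pullback along the pro-smooth map $\operatorname{Spec}k\to\operatorname{Spec}k_0$ and $p$-completion both preserve normed spectra \cite[Proposition 7.6 and \S12]{BH}.
\end{proof}

\begin{remark}
The class $\cQ$ is also preserved by the free $E_\infty$ algebra functor. Under $(\star)$, the same proof shows that the space of $E_\infty$ structures on $\Ct^n$ with unit $i$ is contractible. So our structure refines that of \cite{Ghe}.
\end{remark}

\subsection{Moore Spectra}

The classical power operation obstruction to commutative Moore spectra survives modulo $\tau$ in the normed setting.

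\begin{proof}[Proof of Proposition \ref{prop:B}]
Put $R_j=\MGL\wedge\Ct/p^j$, so that $\pi_{*,*}R_j=L/p^j$. The series $\langle p\rangle=[p](x)/x$ is non-zero modulo $p$, so it is not a zero divisor in $(L/p^j)[[x]]$. The Gysin sequence gives
\[
R_j^{(0)}(BC_p)=(L/p^j)[[x]]/(x\langle p\rangle).
\]
Let $t$ be the transfer of $1$ along $\operatorname{Spec}\mathbb C\to BC_p$. Since $xt=0$, we have $t=c\langle p\rangle$ for an integer $c$. Doing this in $R_{j+1}$ and restricting to the point, where $t$ becomes $p$, we find $c\equiv1\pmod{p^j}$. This recovers Quillen's formula $t=\langle p\rangle$.

By distributivity, the norm of an integer $r\geq0$ along the universal $C_p$-torsor is $r+\frac{r^p-r}{p}\,t$. If $\Ct^n/p^j$ were normed, this class would vanish in its cohomology for $r=p^j$. Mapping to $R_j$, we would get $p^{j-1}\langle p\rangle=0$. Then $p^{j-1}$ would be a multiple of $x$ in $(L/p^j)[[x]]$, which is false.
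\end{proof}

\section{Norms on Chow Truncations}\label{sec:chow}

In this Section $k$ is any field of characteristic zero, and nothing is completed. The category $\SH_{c\geq0}$ is generated under colimits and extensions by the Thom spectra $\Th_X(\xi)$, for $X$ smooth and proper and $\xi\in K(X)$ \cite{BKWX}. It is closed under smash products, and $\SH_{c\leq0}$ is closed under filtered colimits.

\subsection{Equivariant Background}

For a finite group $G$, let $\SH^G$ be the category of genuine motivic $G$-spectra over $k$. Inflation $\infl\colon\SH\to\SH^G$ has a colimit-preserving right adjoint $(-)^G$. We use three results.

\begin{enumerate}
\item[(E1)] If $X$ is a smooth projective $G$-variety, then $\Th_X(\xi)$ is dualizable, with dual $\Th_X(-\xi-T_X)$ \cite{Hoy17}. For $G=1$ it suffices that $X$ be smooth and proper \cite[\S2]{BKWX}.
\item[(E2)] For a pointed motivic $G$-space $Y$, the spectrum $(\Sigma^\infty Y)^G$ is the sum, over conjugacy classes of subgroups $H$, of the geometric homotopy orbits of $\Sigma^\infty Y^H$ under the Weyl group of $H$ \cite[Theorem 1.1]{GH}.
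\item[(E3)] Let $\mathcal B$ be the category of finite disjoint unions of smooth varieties and of quotients of smooth quasi-projective varieties by finite groups. Let $\Span(\mathcal B)$ be its category of spans with representable finite \'etale forward maps. The functor $\SH(-)$ of \cite{BH} extends to $\Span(\mathcal B)$, with value $\SH^G$ on $BG$. The norms are symmetric monoidal, preserve sifted colimits, and act on Thom spaces of vector bundles by Weil restriction \cite[\S3]{Bac}.
\end{enumerate}

Let $\cG_G\subset\SH^G$ be the class of objects $T^{-W}\wedge\Th_X(V)$. Here $W$ is a representation with sphere $T^W$, and $V$ is an equivariant vector bundle on a smooth projective $G$-variety $X$, possibly disconnected. This class is closed under smash products, restrictions and norms. It is also closed under finite sums, because we may add the same representation to $V$ and $W$.

\subsection{Inflation Preserves Coconnectivity}

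Call $F\in\SH$ \emph{flat} if $F\wedge-$ preserves $\SH_{c\leq0}$. Flat spectra are closed under extensions, filtered colimits and $T^{\pm1}\wedge-$.

\begin{lemma}\label{lem:flat}
The class $\cG_1$ generates $\SH_{c\geq0}$ under colimits and extensions. For every smooth variety $U$ and every $\xi\in K(U)$, the spectrum $\Th_U(\xi)$ is dualizable and flat.
\end{lemma}
\begin{proof}
Let $\mathcal S\subset\SH_{c\geq0}$ be generated by $\cG_1$. We show that $\Th_U(\xi)$ is dualizable with dual in $\mathcal S$. By (E1) this gives $\mathcal S=\SH_{c\geq0}$, and flatness follows from $\map(Y,F\wedge E)\simeq\map(Y\wedge DF,E)$.

If $U$ is projective, every class in $K_0(U)$ has the form $[V]-r$. Indeed, every bundle is a quotient of some $\mathcal O(-a)^b$ with $a\gg0$, and $\mathcal O(-a)$ is a subbundle of a trivial bundle. So the claim follows from (E1).

In general we use induction on $\dim U$. Let $U'\subset U$ be dense and open. By purity, the cofiber of $\Th_{U'}(\xi)\to\Th_U(\xi)$ is an extension of Thom spectra over smooth varieties of smaller dimension. Dualizing, we see that the claims for $U$ and $U'$ are equivalent. We may thus assume that $\xi$ is trivial and that $U$ is dense in a smooth projective variety, by resolution of singularities. This reduces us to the projective case.
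\end{proof}

\begin{lemma}\label{lem:fixed}
Let $V_1,V_2$ be equivariant vector bundles on a smooth quasi-projective $G$-variety $X$. Then $\Th_X(V_1-V_2)^G$ is flat.
\end{lemma}
\begin{proof}
If $V_2=0$, each summand in (E2) is a sequential colimit of Thom spectra over smooth varieties, and Lemma \ref{lem:flat} applies.

In general we use induction, first on the largest order of a stabilizer and then on $\dim X$. By purity we may replace $X$ by a dense invariant open subset. So we may assume that $X=G\times_NX'$, where a normal subgroup $H\subset N$ acts trivially on $X'$ and $N/H$ acts freely. Over $X'$ we have $V_2=V_2^H\oplus V'$. The first summand descends to $X'/N$, so after shrinking it is trivial, say of rank $r$. Inducing this splitting to $X$, we obtain a cofiber sequence
\[
\Th_{V'\smallsetminus0}(V_1-V_2)\longrightarrow\Th_X(V_1-V_2)\longrightarrow T^{-r}\wedge\Th_X(V_1).
\]
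The stabilizers on $V'\smallsetminus0$ have order less than $|H|$. So both outer terms have flat fixed points.
\end{proof}

\begin{prop}\label{prop:infl}
If $E\in\SH_{c\leq n}$ and $Y\in\cG_G$, then $\map(Y,\infl E)$ is $n$-truncated.
\end{prop}
\begin{proof}
The projection map $(DY)^G\wedge E\to(DY\wedge\infl E)^G$ is an equivalence. Indeed, this is formal for dualizable $E$, both sides preserve colimits, and dualizable objects generate $\SH$ by Lemma \ref{lem:flat}. Hence
\[
\map(Y,\infl E)\simeq\map(\one,(DY)^G\wedge E).
\]
The spectrum $(DY)^G$ is flat by (E1) and Lemma \ref{lem:fixed}.
\end{proof}

\subsection{The Normed Structure on $\one_{c\leq n}$}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $A=\one_{c\leq n}$. Let $\Span(\Gpd)$ be the category of spans of finite groupoids with faithful forward maps. Passing to constant stacks gives a functor $\iota\colon\Span(\Gpd)\to\Span(\mathcal B)$. We first construct norms on $A$ over $\Span(\Gpd)$, and then extend them along $\iota$.

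For a finite groupoid $c$, the category $\SH(\iota c)$ is a product of categories $\SH^G$. Let $\cC(c)$ be the product of the subcategories generated under colimits by $\cG_G$. Since $\cG_G$ is closed under finite sums, sifted colimits suffice. By (E3), the subcategories $\cC(c)$ are preserved by all pullbacks and norms.

Call $Z\in\SH(\iota c)$ \emph{local} if $\map(Y,Z)$ is $n$-truncated for all $Y\in\cC(c)$, and let $\ell$ be the corresponding localization. By the small object argument, $E\to\ell E$ is a sequential composite of maps as in Lemma \ref{lem:sifted}(2), with $m=n$. Thus $\ell$ preserves $\cC(c)$. The same lemma shows that pullbacks and norms preserve $\ell$-equivalences in $\cC(c)$.

It follows that, in the total category of the cocartesian fibration classified by $\cC$, the local objects form a reflective subcategory with fiberwise reflection $\ell$. Applying the reflection to the unit section gives a section $s$ over $\Span(\Gpd)$ with $s(c)=\ell\one$. By Lemma \ref{lem:flat} we have $s(*)=A$. For general $c$, the map $\one\to\infl A$ is an $\ell$-equivalence, and its target is local by Proposition \ref{prop:infl}. So $s(c)\simeq\infl A$, and $s$ is cocartesian over all backward maps.

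We now form the left Kan extension of $s$ along $\iota$, relative to the cocartesian fibration of (E3). Its value at $X\in\mathcal B$ is to be a colimit over the comma category $\iota/X$, whose objects are spans $\iota c\leftarrow Y\to X$. Let $J_X\subset\iota/X$ be the full subcategory where $Y\to X$ is an isomorphism and $X\to\iota c$ meets every component. All morphisms in $J_X$ are backward maps.

The inclusion of $J_X$ has a left adjoint. To see this, put $\mathrm{Sym}(c)=\coprod_m(c^m)_{h\Sigma_m}$. Spans from $c$ to $c'$ are the same as functors $c'\to\mathrm{Sym}(c)$. Likewise, spans from $\iota c$ to $X$ are the same as maps $X\to\iota\,\mathrm{Sym}(c)$. The left adjoint sends a span to this classifying map, with target cut down to the finitely many components it meets. In particular $J_X$ is cofinal.

The category $J_X$ has an initial object, given by $c=*$, or by $c=\emptyset$ if $X$ is empty. The diagram $(c,u)\mapsto u^*s(c)$ on $J_X$ sends every morphism to an equivalence. Its colimit is therefore the pullback $A_X$, and it is preserved by every functor. So the relative Kan extension exists \cite[4.3.1.10 and 4.3.2.15]{HTT}. It takes the value $A_X$ at $X$, compatibly with the maps from $s(*)$, and hence is cocartesian over backward maps. Its restriction to smooth schemes is a normed structure on $A$.
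\end{proof}

\end{document}
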